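# Neutrino emission by correlated nuclear matter near the direct URCA threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the URCA emissivity of a cold normal Fermi liquid near the direct URCA threshold to all orders in the strong interaction, including short-range correlations and vertex corrections. One formula covers both sides of the threshold. Below it, the $T^8$ coefficient has two power singularities in the momentum deficit $\delta$. The $1/\delta$ term is fixed by the nucleon mean free paths. The second, proportional to $\delta^{-1/2}$, is absent from the nucleon width approximations, and we express it through the Landau forward scattering amplitudes. Conservation of the isospin current removes the Fermi transition from the low temperature rate. Without assuming a Fermi liquid, we show that the emissivity is at most of order $T^5$ if the static susceptibility is bounded. This excludes the proposed $T^{9/2}$ law.

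## 1. Introduction

The core of a neutron star contains degenerate neutrons, protons and electrons in $\beta$ equilibrium, $\mu_n=\mu_p+\mu_e$. It cools fastest through the direct URCA processes
$$n\to p+e+\bar\nu_e,\qquad e+p\to n+\nu_e ,$$
with emissivity $Q\propto T^6$. These require the Fermi momenta to satisfy [1]
$$\delta\equiv k_n-k_p-k_e\le0 ,\tag{1}$$
that is, $x=n_p/n_n\ge1/8$ in the absence of muons. For $\delta>0$ a second nucleon is needed, and the resulting modified URCA processes give $Q\propto T^8$ [2,3].

Frankfurt and Strikman [4] asked how short-range correlations (SRC) change this picture. Inserting the correlated proton momentum distribution into the rate, they estimated that the $T^6$ law is multiplied by a factor proportional to $T^{-3/2}$ and that the direct process survives for $x<1/8$. The proposal is still discussed [5].

Later work followed three lines.

- Dong et al. [6] multiplied the standard rates by quasiparticle residues.
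- Shternin, Baldo and Haensel [7] found that the modified URCA rate grows as $1/\delta$ (see also [8]). They argued that interference terms grow only logarithmically, and asked how far an analogue of Low's theorem [9] holds.
- Sedrakian [10] and Alford, Haber and Zhang [11] removed the divergence by giving the nucleons a width in a one-loop calculation without vertex corrections.

A recent survey concludes that there is no consistent joint treatment of the direct and modified processes [12].

We give such a treatment near the threshold. Write $Q=Q_0R$ with
$$Q_0=\frac{457\pi}{10080}\,G^2g^2\,m_nm_p\,\mu_eT^6,\qquad g^2=|g_L|^2+2|g_T|^2 .\tag{2}$$
Here $G=G_F\cos\theta_C$, $m_a=k_a/v_a$ are the Landau effective masses, and $g_L,g_T$ are two in-medium spin form factors, assumed not both zero. Eq. (15) gives $R$ on both sides of the threshold. For small $\delta>0$ and $T\to0$ we find
$$\boxed{\,R=\frac{11513}{10968}\left[\frac1{\pi\delta}\left(\frac1{\ell_n}+\frac1{\ell_p}\right)-\frac{T^2}{8v_nv_p}\sqrt{\frac{2k_r}{\delta}}\sum_{N=n,p}m_N^2C_N\right]+O(T^2\mathcal L)\,}\tag{3}$$
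Here $\ell_a\propto T^{-2}$ is the mean free path at the Fermi surface and $k_r=k_nk_p/k_e$. The constants $C_N$ are products of Landau amplitudes, Eqs. (20) and (23). Throughout, $\mathcal L$ denotes a power of the logarithm of the small parameter.

We neglect the electron mass, isospin breaking and electromagnetic collisions, and set $\hbar=c=k_B=1$. Sections 2 and 5 use no model of the nucleon medium. Sections 3 and 4 are derivations within Landau Fermi liquid theory, with no expansion in the strength of the interaction.

## 2. The weak current of the interacting system

Let $J^\mu=V^\mu-A^\mu$ be the full current that turns a neutron into a proton, exchange currents included. The electron has momentum $\mathbf p_e$ along $z$ and energy $\varepsilon=\mu_e+\xi_e$. The neutrino has momentum $\mathbf p_\nu$, energy $E$ and angles $\theta,\varphi$. With normalized left-handed lepton spinors $\eta$, the transition operator is $\sqrt2\,G\,O$, where
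$$O=\eta_e^\dagger(J^0+\boldsymbol\sigma\cdot\mathbf J)\eta_\nu=\cos\tfrac\theta2\,(J^0-J_z)-e^{-i\varphi}\sin\tfrac\theta2\,(J_x+iJ_y).\tag{4}$$

Let $|i\rangle$ be the exact eigenstates of $K=H-\mu_nN_n-\mu_pN_p$ in a volume $\mathcal V$, with Gibbs weights $w_i$. Define
$$S_O(\mathbf q,\omega)=\frac{2\pi}{\mathcal V}\sum_{i,f}w_i\,|\langle f|O(\mathbf q)|i\rangle|^2\,\delta(K_i-K_f-\omega),$$
where $O(\mathbf q)$ removes momentum $\mathbf q$. With $f(\xi)=1/(e^{\xi/T}+1)$, the golden rule gives
$$Q=2G^2\!\int\!\frac{d^3p_e\,d^3p_\nu}{(2\pi)^6}\,E\Big[f(-\xi_e)S_O(\mathbf p_e+\mathbf p_\nu,\xi_e+E)+f(\xi_e)e^{(\xi_e-E)/T}S_O(\mathbf p_e-\mathbf p_\nu,\xi_e-E)\Big].\tag{5}$$
The first term describes decay and the second capture.

Eq. (5) samples $|\omega|\lesssim T$, whereas a momentum distribution is an integral over all energies. The holes that SRC make in the Fermi sea belong to the ground state of $K$, so filling one cannot release energy to a neutrino. Occupation numbers therefore cannot serve as Pauli factors.

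The isospin current is conserved in any state, so $\Omega V^0_{fi}=\mathbf q\cdot\mathbf V_{fi}$, where $\Omega=\mu_e+\omega$ is the energy given to the leptons. The massless lepton current is conserved as well. Hence the time and longitudinal components of $V^\mu$ enter $O_{fi}$ only through
$$\eta_e^\dagger\eta_\nu\,V^0_{fi}\left(1-\frac{\Omega^2}{q^2}\right),\qquad \Omega^2-q^2=\pm2\varepsilon E(1-\cos\theta).\tag{6}$$
Since $q\simeq\varepsilon\simeq\mu_e$ and $E\sim T$, the bracket is $O(T/\mu_e)$. **The Fermi transition thus drops out of both the direct and the modified URCA rates at leading order in $T/\mu_e$.** In particular, the "1" in the usual factor $1+3g_A^2$ is absent.

This kinematic cancellation is familiar from forward neutrino scattering [13], and a related one occurs in Cooper pair emission [14]. Mean field calculations miss it because their one-body current is not conserved when the potentials $U_n$ and $U_p$ differ [11,15].

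As a check, take a contact isovector force with $U_n-U_p=w(n_n-n_p)$. The ring equation for a vertex with bare value $\gamma$ is
$$\Lambda(\mathbf k)=\gamma(\mathbf k)+2w\int\frac{d^3k'}{(2\pi)^3}\,\frac{f_n(\mathbf k')-f_p(\mathbf k'-\mathbf q)}{\epsilon_n(\mathbf k')-\epsilon_p(\mathbf k'-\mathbf q)-\Omega}\,\Lambda(\mathbf k').$$
For $\Omega V^0-\mathbf q\cdot\mathbf V$ one has $\gamma=\Omega-\epsilon_n+\epsilon_p+U_n-U_p$. Substitution shows that $\Lambda=\Omega-\epsilon_n+\epsilon_p$ solves the equation. On shell the dressed vertex vanishes, although the bare one equals $U_n-U_p$.

## 3. Direct and modified URCA processes across the threshold

We use the standard properties of a normal Fermi liquid with short-range forces [16,17].

(i) Near the Fermi surface the spectral function of species $a$ is
$$\rho_a(k,\xi)=\frac{\Gamma_a}{[\xi-v_a(k-k_a)]^2+\Gamma_a^2/4},\qquad \Gamma_a=\frac{v_a}{\ell_a}\left(1+\frac{\xi^2}{\pi^2T^2}\right).\tag{7}$$
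The residues $Z_a$ are absorbed into the vertices.

(ii) At low energy $S_O$ is a sum over cuts through quasiparticle lines, with full amplitudes on both sides. Each extra particle-hole pair costs a factor $T^2$.

(iii) One-particle irreducible amplitudes have no collective pole at zero energy. Their only singularities are those of quasiparticle loops. The limit $T\to0$ is understood as $T$ small but above any pairing temperature.

The small parameter is $\lambda=\max(|\delta|,T)/\mu_e$.

Consider a neutron line with momentum $\mathbf k$ and energy $\xi_n$, and a proton line with momentum $\mathbf k-\mathbf q$ and energy $\xi_p$. Both are near their Fermi surfaces only around the contact point $\mathbf k\parallel\mathbf q$. Let $\mathbf u$ be the component of $\mathbf k$ transverse to $\mathbf q$, and put
$$\Delta=k_n-k_p-q+\frac{\xi_n}{v_n}-\frac{\xi_p}{v_p},\qquad \kappa=\frac{\Gamma_n}{2v_n}+\frac{\Gamma_p}{2v_p}.\tag{8}$$

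We first show that the full weak vertex has a finite limit at the contact point. There the energies, $k_z-k_n$ and $u^2$ all scale as $\lambda$. A loop integration gives $\lambda^3$ and each line gives $\lambda^{-1}$.

This counting could fail through a pinch of retarded and advanced poles, which produces the factor $1/\Gamma$ in transport problems. Here the two Fermi spheres touch at one point only, and the $k_z$ integration leaves
$$\int\frac{d^2u}{\Delta+u^2/2k_r\pm i\kappa}=-2\pi k_r\ln(\Delta\pm i\kappa)+\text{regular}.\tag{9}$$
After the energy integration, the singular part of each $np$ loop in the Bethe–Salpeter equation is therefore $O(\lambda\mathcal L)$. The full vertex is a constant matrix $\Lambda$, plus a term linear in $\mathbf u$, plus $O(\lambda\mathcal L)$. By the same counting, a loop of three lines is at most logarithmic.

Symmetry fixes the form of $\Lambda$. Rotations about $z$ and reflection in a plane containing $z$ require the matrix elements of $V^0-V_z$, $A^0-A_z$ and $J_x+iJ_y$ to be proportional to $1$, $\sigma_z$ and $\sigma_x+i\sigma_y$ respectively. The first vanishes by Eq. (6). Thus
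$$\Lambda=g_L\cos\tfrac\theta2\;\sigma_z+g_Te^{-i\varphi}\sin\tfrac\theta2\;(\sigma_x+i\sigma_y),\tag{10}$$
$$\operatorname{tr}\Lambda^\dagger\Lambda=g^2(1+\alpha\cos\theta),\qquad \alpha=(|g_L|^2-2|g_T|^2)/g^2 .$$
The constants $g_L,g_T$ contain the residues, the dressing by SRC, exchange currents and weak magnetism. For the bare Gamow–Teller operator $g_L=g_T=g_A$.

Now collect all cuts through the two dressed lines, including cuts through their self-energies:
$$S^{(2)}_O=\operatorname{tr}\Lambda^\dagger\Lambda\int\frac{d^3k\,d\xi_n}{(2\pi)^4}\,\rho_n(k,\xi_n)\rho_p(k',\xi_p)f(\xi_n)f(-\xi_p),$$
with $k'=|\mathbf k-\mathbf q|$ and $\xi_p=\xi_n-\omega$. The term linear in $\mathbf u$ has vanished in the azimuthal integration.

We have $d^3k=2\pi kk'\,dk\,dk'/q$, and the only nearby boundary is $k-k'\le q$. At fixed energy, $v_a\rho_a/2\pi$ is a normalized Lorentzian in momentum. So $k-k'-q$ has a Lorentzian distribution with center $\Delta$ and half-width $\kappa$, and
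$$S^{(2)}_O=\operatorname{tr}\Lambda^\dagger\Lambda\;\frac{m_nm_p}{2\pi q}\int d\xi_n\,f(\xi_n)f(-\xi_p)\left[\frac12-\frac1\pi\arctan\frac\Delta\kappa\right].\tag{11}$$

For decay, $q=\mu_e+\xi_e+E\cos\theta$ to first order in $T$. Hence $\Delta=\delta-X$, where
$$X=\frac{\xi_p}{v_p}-\frac{\xi_n}{v_n}+\xi_e+E\cos\theta .\tag{12}$$
The weight of these variables in Eq. (5) is
$$E^3f(\xi_n)f(-\xi_p)f(-\xi_e)\,\delta(\xi_n-\xi_p-\xi_e-E)\,(1+\alpha\cos\theta).\tag{13}$$
For capture, reversing the signs of $\xi_n,\xi_p,\xi_e$ gives the same weight and the same $\kappa$, with $X\to-X$.

The threefold and fivefold convolutions of $f$, evaluated at $E$, are [17]
$$\tfrac12(E^2+\pi^2T^2)f(E),\qquad \tfrac1{24}(E^2+\pi^2T^2)(E^2+9\pi^2T^2)f(E).$$
Integrating with $E^3dE$ over $E>0$ gives [3]
$$I_3=\frac{457\pi^6T^6}{5040},\qquad I_5=\frac{11513\pi^8T^8}{120960},\qquad c_0\equiv\frac{I_5}{\pi^2T^2I_3}=\frac{11513}{10968}.\tag{14}$$

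If the bracket in Eq. (11) is replaced by 1, Eq. (5) gives $G^2g^2m_nm_p\mu_eI_3/2\pi^5=Q_0$. Restoring the bracket, we obtain
$$\boxed{\,R=R_w\,[1+O(\lambda^{1/2}\mathcal L)],\qquad R_w=\frac12-\frac1{2\pi}\left\langle\arctan\frac{\delta-X}\kappa+\arctan\frac{\delta+X}\kappa\right\rangle\,}\tag{15}$$
The average is over $\xi_n,\xi_p,\xi_e$, $E>0$ and $\cos\theta$, with the normalized weight (13). The quoted error comes from the remaining cuts and is established in Section 4.

The arctangent form, with a proton width only, was found at one loop in [10]. Its limit $\kappa\to0$ is the thermal broadening studied in [18]. Eq. (15) shows that the form becomes exact near the threshold once both widths and the vertex (10) are used. It also gives
$$0<R_w<1,\qquad R_w(\delta)+R_w(-\delta)=1 .$$
At the threshold, therefore, $Q/Q_0\to1/2$ for any interaction.

For fixed $\delta>0$ and $T\to0$, $R_w\to\langle\kappa\rangle/\pi\delta$. By the threefold convolution formula, inserting $(\xi_a^2+\pi^2T^2)/2$ on one line turns $I_3$ into $I_5$. Therefore
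$$\langle\kappa\rangle=c_0\,(\ell_n^{-1}+\ell_p^{-1}),\tag{16}$$
which gives the first term of Eq. (3). An energy-independent width reproduces this term only if it is $2c_0\simeq2.10$ times the width at the Fermi surface.

## 4. Interference between emission before and after the collision

The remaining cuts cross at least four lines. Take $T\ll\delta$ and consider
$$n(1)+N(2)\to p(3)+N(4)+e+\bar\nu_e ,$$
with all nucleons on their Fermi surfaces. The full amplitude $M$ is an irreducible part plus one pole term for each incoming neutron and each outgoing proton.

Let $\mathbf u,\mathbf u'$ be the transverse momenta of nucleons 1 and 3. The virtual lines attached to them miss their Fermi surfaces by
$$D=|\mathbf k_1-\mathbf q|-k_p\simeq\delta+\frac{u^2}{2k_r},\qquad D'=k_n-|\mathbf k_3+\mathbf q|\simeq\delta+\frac{u'^2}{2k_r}.$$
The virtual proton lies above its Fermi surface and the virtual neutron below, so the two poles have opposite signs:
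$$M=-\frac{\mathcal T_{pN}\Lambda}{v_pD}+\frac{\Lambda\,\mathcal T_{nN}}{v_nD'}+\dots\tag{17}$$
Here $\mathcal T_{aN}$ is the full quasiparticle scattering amplitude.

The spectator receives momentum $\mathbf t=\mathbf k_1-\mathbf k_3-\mathbf q$. As in Eq. (11), its phase space for $t<2k_N$ is
$$\frac{m_N^2}{2\pi t}\int d\xi_2\,f(\xi_2)f(-\xi_4),\tag{18}$$
with a uniform average over the azimuth of $\mathbf k_2$ about $\mathbf t$. There are four kinds of terms in $|M|^2$.

**(a) The square of a pole term.** These are the self-energy cuts of Section 3. By Eq. (18) the collision phase space is uniform in $t$ and in the azimuth. Denoting that average by a bar,
$$\frac1{\ell_a}=\frac{T^2}{4\pi v_a^2}\sum_N\frac{m_N^2\min(k_a,k_N)}{1+\delta_{aN}}\;\overline{\tfrac14\operatorname{Tr}\mathcal T_{aN}^\dagger\mathcal T_{aN}},\tag{19}$$
where Tr runs over both spins.

Moving the line off shell by $D$ shifts the limits of $t$ by $O(D)$ and its direction cosine with $\mathbf t$ by $O(D/t)$. The width thus changes by a relative amount $O(D\mathcal L)$. The same holds for the propagator and for the azimuthally averaged vertex. Since $\int d^2u/D$ is logarithmic, these terms give the first term of Eq. (3) plus $O(T^2\mathcal L)$.

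**(b) Terms containing the irreducible part.** They have at most one factor $1/D$ and give $O(T^2\mathcal L)$.

**(c) Interference of two neutron legs, or of two proton legs.** The other two lines are then a neutron and a proton, whose total momentum is at least $k_n-k_p$. Their phase space is inversely proportional to this momentum and so is bounded. The result is at most of order $T^2(\int d^2u/D)^2=O(T^2\mathcal L)$.

**(d) Interference of a neutron leg and a proton leg.** Both $D$ and $D'$ are of order $\delta$ when $u,u'\sim\sqrt{k_r\delta}$. In this region $t\simeq|\mathbf u-\mathbf u'|$ is also small, so the phase space (18) is singular too. This coincidence makes the interference stronger than the logarithm expected in [7].

In this region the energy transfer is much smaller than $v_Nt$. Hence $\mathcal T_{aN}$ becomes the static forward amplitude $\mathcal A_{aN}$ of Landau theory. Since $t_z=O(\delta)\ll t$, the vector $\mathbf t$ is perpendicular to $\mathbf q$. It is also perpendicular to $\mathbf k_2$, so $\mathbf k_2$ runs uniformly over a great circle through $\hat{\mathbf q}$. Define
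$$C_N=\frac1{2g^2}\operatorname{Re}\left\langle\operatorname{Tr}\big[\Lambda^\dagger\mathcal A_{pN}^\dagger\Lambda\,\mathcal A_{nN}\big]\right\rangle,\tag{20}$$
averaged over this circle, the azimuth of $\mathbf t$ and the neutrino direction. Corrections of relative order $u$ make the transverse integral logarithmic, so they belong to the remainder.

The transverse integral can be done exactly. In two dimensions the Fourier transforms of $1/(a^2+u^2)$ and $1/u$ are $2\pi K_0(ab)$ and $2\pi/b$. Using $\int_0^\infty K_0^2(b)\,db=\pi^2/4$,
$$\mathcal J=\int\frac{d^2u\,d^2u'}{|\mathbf u-\mathbf u'|\,DD'}=16\pi^2k_r^2\int_0^\infty K_0^2\big(\sqrt{2k_r\delta}\,b\big)\,db=\frac{\pi^4(2k_r)^{3/2}}{\sqrt\delta}.\tag{21}$$

Each branch, $N=n$ or $p$, has two such pairs of legs, which cancels the factor $1/2$ for identical particles. The spin-summed cross term of Eq. (17) is $-4g^2C_N/(v_nv_pDD')$, and the measure is $d^3k_1d^3k_3=d\xi_1d\xi_3\,d^2u\,d^2u'/v_nv_p$. After the average over neutrino directions,
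$$S^\times_O=-\frac{4g^2\mathcal J}{(2\pi)^7(v_nv_p)^2}\sum_Nm_N^2C_N\int d\xi_1d\xi_2d\xi_3\,f(\xi_1)f(\xi_2)f(-\xi_3)f(-\xi_4),$$
with $\xi_4=\xi_1+\xi_2-\xi_3-\omega$.

The corresponding prefactor of Eq. (11) is $g^2k_r/(2\pi v_nv_p)$. In Eq. (5) the two energy integrals give $I_5$ and $I_3$ respectively. Therefore
$$R^\times=-\frac{4\mathcal J\,c_0\pi^2T^2}{(2\pi)^6k_rv_nv_p}\sum_Nm_N^2C_N=-\frac{c_0T^2}{8v_nv_p}\sqrt{\frac{2k_r}\delta}\sum_Nm_N^2C_N .\tag{22}$$
Cuts through more lines are of higher order in $T$. This completes the derivation of Eq. (3).

We can now bound the error in Eq. (15). For arbitrary $\delta/T$, the deficit in $D$ and $D'$ is replaced by two different quantities of the form $\Delta\pm i\kappa$. Eq. (21) then contains a product of two different $K_0$ functions. It remains homogeneous of degree $-1/2$ in these two quantities, and has only logarithmic singularities in their ratio.

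Up to logarithms, terms (b)–(d) therefore contribute at most a constant times $T^2\lambda^{-1/2}$ after the thermal average. The region $|X|\lesssim T$ alone gives $R_w\ge\text{const}\cdot T^2/\lambda$. The ratio is the error stated in Eq. (15).

Eq. (20) holds with tensor forces. For a central Landau interaction $F^{aN}+G^{aN}\boldsymbol\sigma\cdot\boldsymbol\sigma_N$ it simplifies. Then $\mathcal A_{aN}=A_{aN}(\vartheta)+B_{aN}(\vartheta)\,\boldsymbol\sigma\cdot\boldsymbol\sigma_N$, where $\vartheta$ is the angle between the momenta. The Legendre coefficients, as matrices in the species, are [17]
$$A_l=F_l\Big(1+\frac{\nu F_l}{2l+1}\Big)^{-1},\qquad B_l=G_l\Big(1+\frac{\nu G_l}{2l+1}\Big)^{-1},\qquad \nu=\operatorname{diag}(m_ak_a/\pi^2).$$
Because the Fermi term is absent, $\Lambda$ is traceless and $\sum_i\sigma_i\Lambda\sigma_i=-\Lambda$. The weak form factors then cancel:
$$C_N=\int_0^\pi\frac{d\vartheta}\pi\,\big(A_{pN}A_{nN}-B_{pN}B_{nN}\big).\tag{23}$$

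To illustrate the size of the new term, take a spin-independent contact force $U$ in the Born approximation, with $m_n=m_p=m$ and $k_n=2k_p$. Then $A_{np}=U$, $B_{np}=0$ and $A_{aa}=-B_{aa}=U/2$, so $C_n=C_p=U^2/2$. Eq. (19) gives $\ell_n^{-1}+\ell_p^{-1}=k_pm^2U^2T^2/2\pi v_p^2$, and
$$R\simeq\frac{c_0}{\pi\delta}\left(\frac1{\ell_n}+\frac1{\ell_p}\right)\left[1-\frac{\pi^2}4\sqrt{\frac\delta{k_p}}\right].\tag{24}$$
In this example the interference term is 25% of the leading one already at $\delta=0.01\,k_p$.

## 5. Upper limit on the emissivity without the Fermi liquid assumption

It has been suggested that nucleons in the core do not form a Fermi liquid [10,19]. Static response functions are known to constrain neutrino rates [20], and here they give an explicit inequality. Let $S=\sum_{\mu=0}^3S_{J^\mu}$. The sum of the static susceptibilities of the four current components is
$$\chi(\mathbf q)=\int\frac{d\omega}{2\pi}\,S(\mathbf q,\omega)\,\frac{e^{\omega/T}-1}\omega .\tag{25}$$
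With $\chi_*=\sup_{\mathbf q}\chi(\mathbf q)$, we show that for any nuclear Hamiltonian
$$Q\le5.1\,G^2\mu_e^2\,\chi_*\,T^5\,[1+O(T/\mu_e)].\tag{26}$$

The squared moduli of the four coefficients in Eq. (4) add up to 2, so $S_O\le2S$ by the Cauchy–Schwarz inequality. In each term of Eq. (5) use $\mathbf q$ as an integration variable. Then $d^3p_\nu=2\pi E\varepsilon\,dE\,d\omega/q$, with $|\varepsilon-q|\le E$. Put
$$y=E/T,\qquad s=\xi_e/T,\qquad z=(q-\mu_e)/T,$$
$$b(s)=\frac{s}{e^s-1},\qquad \phi(s)=\frac1{e^s+1},\qquad h(s,y)=b(s+y)\,\phi(-s).$$

The integrand of Eq. (25) is nonnegative. In Eq. (5) it is multiplied by $Th(s,y)$ for decay and by $Th(-s,y)$ for capture. Bounding these factors by their suprema gives
$$Q\le\frac{2G^2}{\pi^3}\mu_e^2\chi_*T^5\int_0^\infty y^2dy\int dz\sup_{|s-z|\le y}h(s,y)\;[1+O(T/\mu_e)].$$
The correction comes from replacing $q\varepsilon$ by $\mu_e^2$. It does not depend on the Hamiltonian, because
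$$h=e^{-y/2}\,\frac{s+y}{4\sinh\frac{s+y}2\,\cosh\frac s2}\le\frac{e^{-y/2}}{2\cosh(s/2)}$$
decays exponentially in both variables.

This form also shows that $h$ is log-concave in $s$ and so has a single maximum. The $z$ integral therefore equals $\int h\,ds+2y\max_sh$. The first term is the threefold convolution $\frac12(y^2+\pi^2)\phi(y)$. For the second, write
$$h/\phi(y)=b(s+y)+(s+y)\phi(s).$$
At $y=0$ this equals $s/\sinh s\le1$. Its $y$ derivative is at most 1, since $b$ decreases. Hence $h\le(1+y)\phi(y)$, and the double integral is at most
$$\int_0^\infty y^2\phi(y)\Big(\frac52y^2+2y+\frac{\pi^2}2\Big)dy=\frac{225}4\zeta(5)+\frac{7\pi^4}{60}+\frac{3\pi^2}4\zeta(3)<78.6 .$$
Multiplying by $2/\pi^3$ proves Eq. (26).

A law $Q\propto T^{9/2}$ would thus require $\chi_*$ to diverge at least as $T^{-1/2}$, as might happen at the onset of charged pion condensation. It cannot hold in matter with bounded susceptibility, whatever the momentum distribution. This is a statement about the exponent. At stellar temperatures Eq. (26) is numerically far weaker than Eq. (15).

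## 6. Conclusions

Near the threshold the strong interaction enters the URCA rate only through two weak form factors, the Fermi velocities, the mean free paths and the forward amplitudes. This answers the question raised in [7]: both power singularities are fixed by on-shell quantities.

The probability of SRC is not among these quantities. A short-range unitary transformation of the Hamiltonian changes the momentum distribution [21] but leaves $v_a$, $\ell_a$ and $\mathcal A_{aN}$ unchanged. The singular growth of the rate toward the threshold comes from real collisions at the Fermi surface.

For comparison with [4], take $x=0.1$, $n_n=0.16\ \mathrm{fm}^{-3}$ and $T=0.01$ MeV, so that $\delta\simeq24$ MeV. The estimate of [4] gives $R\simeq16$. With effective masses 0.7 of the bare mass and the width $T^2/(5\ \mathrm{MeV})$ used in [11], the first term of Eq. (3) gives $2\times10^{-6}$. At this value of $\delta$ the figure is only an order of magnitude.

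The division into slowly and rapidly cooling stars survives. Let $\delta=\delta_c+\beta r^2$ near the center, with $\beta>0$. The collisional tail $T^2/\delta$ is integrable with $r^2dr$ even for $\delta_c=0$, and contributes $O(T^8)$ to the luminosity. The thermal part of Eq. (15) fills a ball of radius $\sqrt{|X|/\beta}$ with weight $1/2$. Up to redshift factors, a star of exactly the threshold mass therefore has
$$L\simeq\frac{2\pi}3\,Q_0\,\beta^{-3/2}\langle|X|^{3/2}\rangle\propto T^{15/2}.$$
Lighter stars have $L\propto T^8$ and heavier ones $L\propto T^6$. In a cold normal Fermi liquid the contrast thus grows as the star cools, and nucleon widths do not erase it as conjectured in [10].

We have not computed $g_L$, $g_T$ or the Landau parameters, which need a microscopic model. Far below the threshold the remainder in Eq. (3) is not small. Pairing is not included. Neither is screened Coulomb scattering, which alters the forward amplitudes when $\sqrt{k_r\delta}$ falls below the screening momentum.
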